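\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm,geometry,natbib,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}

\title{Short Proofs for the Value of Information\\ in Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{ss} study when one information structure gives every agent in a sequential social learning model a higher payoff than another. This paper gives short, self-contained proofs of their four theorems at full strength. Their sufficient condition reduces to two elementary bounds on regret. Their monotonicity theorem for binary environments follows from the observation that equilibrium play selects an optimal decision list. The regret bounds also show that the sufficient condition is not necessary, which answers a question they leave open.
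\end{abstract}

\section{Introduction}
A decision maker who acts alone never loses from a better signal, because she can add noise to it and behave as before. This is the easy half of the theorem of \citet{blackwell}.

The argument breaks down when people learn from one another's actions. A diner who reads a better restaurant guide chooses differently, and her choice may then tell the next diner less. The next diner cannot undo this, since she controls only her own choice.

\citet{ss} call an information structure \emph{more socially valuable} than another if it is better for every agent, in every decision problem and every pair of equilibria. Their central results are a characterization of this relation (Theorem~\ref{t1}) and a sufficient condition that can be read off the information structures (Theorem~\ref{t2}). They also treat limit payoffs (Theorem~\ref{t3}) and binary environments (Theorem~\ref{t4}). I prove all four theorems, with their numbering, and use none of their lemmas.

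The first question is: \emph{Why does the sufficient condition work?} It places, between $\pi$ and $\pi'$ in the Blackwell order, a signal that is blank with probability $\varepsilon$ and otherwise reveals the state. Under $\pi$, each agent can cut her predecessor's regret by the factor $\varepsilon$. Under $\pi'$, the first $i$ signals carry no information on an event of probability $\varepsilon^i$. These two facts are the whole proof. They replace five lemmas, a computation of equilibrium payoffs under the intermediate signal, and an induction over hybrid strategy profiles.

The second question is: \emph{Why does a better signal help everyone when signals and actions are binary?} The original proof, the longest in their paper, divides the parameter space into regions, proves two inequalities for derivatives of payoff polynomials, establishes continuity across boundaries, and follows a path through the regions. I show instead that the equilibrium payoff is the value of a single-person problem: choosing the best \emph{decision list}. Blackwell's argument of adding noise then applies again.

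For Theorem~\ref{t1} and the necessity part of Theorem~\ref{t3}, the original constructions are already simple. I keep them and only shorten the verification.

\subsection{Related Literature}
The model is that of \citet{banerjee}, \citet{bhw}, and \citet{smithsorensen}. The four theorems are due to \citet{ss}, and I know of no other proofs of them. Two devices used below are also theirs: copying actions so that they can carry messages, and imitating the predecessor unless one's own signal is conclusive. The latter is an instance of the improvement principle \citep{bf,adlo}. They derive a one-step payoff inequality from it under the intermediate signal; the point here is that the same inequality holds directly under $\pi$.

The lower bound on regret is the classical minorization argument associated with Doeblin; see \citet{makur} for the corresponding coefficient and its behavior under products. \citet{liliu} use the event that all draws are uninformative in the same way in a single-agent sampling problem.

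For binary signals, the closest other work is \citet{wpb}. With a uniform prior and symmetric payoffs, they use explicit series to show that the probability of a correct cascade is generically monotone in the signal qualities. Both they and \citet{ss} observe that, without ties, only one signal sequence of each length avoids a cascade. Decision lists come from \citet{rivest}, and interchanging adjacent steps is a standard technique in scheduling \citep{wsmith}. I have not seen the optimality property in Proposition~\ref{p1} elsewhere.

\section{Model}
The state $\omega\in\{L,H\}$ equals $H$ with probability $\mu_0\in(0,1)$. A decision problem $\D=(A,u)$ consists of a finite action set and a payoff function $u(a,\omega)$. An information structure $\pi$ gives a distribution $\pi(\cdot|\omega)$ on a finite set $S$ in each state.

Agents $i=1,2,\dots$ move in order. Given the state, their signals $s_i$ are independent draws from $\pi$. Agent $i$ sees $s_i$ and all earlier actions, chooses $a_i$ by a strategy $\sigma_i:A^{i-1}\times S\to\Delta(A)$, and receives $u(a_i,\omega)$. Her ex-ante payoff under the profile $\bm\sigma$ is $V_i^{\D}(\pi,\bm\sigma)$. A profile is an \emph{equilibrium} if no agent can raise this payoff by changing her own strategy. Let $\overline V_i^{\D}(\pi)$ be the best payoff of someone who sees $s_1,\dots,s_i$ directly.

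Write $\pi\succsim_B\pi'$ if $\pi'$ is a garbling of $\pi$, that is, $\pi'(s'|\omega)=\sum_s\gamma(s'|s)\pi(s|\omega)$ for a Markov kernel $\gamma$. A signal is \emph{conclusive} about a state if it has positive probability in that state only. It is \emph{blank} if it is equally likely in both states. A structure is \emph{no information} if all its signals are blank. It is a \emph{mixture of full and no information} if each signal is conclusive or blank. In that case the total probability $\varepsilon$ of a blank is the same in both states.\footnote{\citet{ss} require the private beliefs to have support $\{0,\mu_0,1\}$. This is the case $0<\varepsilon<1$.}

It is convenient to measure payoffs by \emph{regret}. Set
\[
r(a,\omega)=\max_{b\in A}u(b,\omega)-u(a,\omega)\ge0,\qquad R_i(\pi,\bm\sigma)=\mathbb E[r(a_i,\omega)],
\]
and let $R_0=\min_a\mathbb E[r(a,\omega)]$ be the regret of an uninformed agent. The sum $V_i^{\D}+R_i$ is a constant that depends only on $\D$ and the prior.

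\section{Results}
\begin{definition}
$\pi$ is \emph{more socially valuable} than $\pi'$, written $\pi\succsim_S\pi'$, if $V_i^{\D}(\pi,\bm\sigma^*)\ge V_i^{\D}(\pi',\bm\sigma^{**})$ for all $\D$, all $i$, and all equilibria $\bm\sigma^*$ under $(\D,\pi)$ and $\bm\sigma^{**}$ under $(\D,\pi')$.
\end{definition}

\begin{theorem}[Characterization]\label{t1}
$\pi\succsim_S\pi'$ if and only if $V_i^{\D}(\pi,\bm\sigma^*)\ge\overline V_i^{\D}(\pi')$ for all $\D$, all $i$, and all equilibria $\bm\sigma^*$ under $(\D,\pi)$.
\end{theorem}

No strategy profile beats direct observation of the signals. Once actions carry payoff-irrelevant labels, announcing one's signal attains this bound for everyone, and is therefore an equilibrium.

\begin{theorem}[Sufficient condition]\label{t2}
If $\pi\succsim_B\pi''\succsim_B\pi'$ for some mixture $\pi''$ of full and no information, then $\pi\succsim_S\pi'$.
\end{theorem}

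Let $\varepsilon$ be the probability of a blank under $\pi''$. The proof shows that
\begin{equation}\label{sandwich}
R_i(\pi,\bm\sigma^*)\ \le\ \varepsilon^iR_0\ \le\ R_i(\pi',\bm\sigma')
\end{equation}
for every equilibrium $\bm\sigma^*$ and every profile $\bm\sigma'$. The game under $\pi''$ is never analyzed.

\citet{ss} ask whether the converse of Theorem~\ref{t2} holds. It does not, because the right inequality in \eqref{sandwich} can be improved by taking signals in blocks.

\begin{example}\label{ex}
Let $\pi'$ be the binary signal that matches the state with probability $3/4$. Let $\pi$ send a conclusive signal with probability $1/3$ in each state, and a draw from $\pi'$ otherwise. Then $\pi\succsim_S\pi'$, although no mixture of full and no information lies between them. The derivation is in Appendix~\ref{aex}.
\end{example}

\section{Alternative Social Value Orders}
\subsection{Long-Run Comparison}
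Any agent can copy her predecessor, so equilibrium payoffs are nondecreasing in $i$ and converge. Write $\pi\succsim_{LES}\pi'$ if $\lim_iV_i^{\D}(\pi,\bm\sigma^*)\ge\lim_iV_i^{\D}(\pi',\bm\sigma^{**})$ for all $\D$ and all pairs of equilibria. Since $S$ is finite, $\pi$ induces \emph{unbounded beliefs} exactly when it has a conclusive signal about each state.

\begin{theorem}\label{t3}
Let $\pi'$ be other than no information. Then $\pi\succsim_{LES}\pi'$ if and only if $\pi$ induces unbounded beliefs.
\end{theorem}

\subsection{Canonical Binary Environments}
A structure is \emph{binary} if $S=\{l,h\}$, labeled so that $p=\pi(h|H)\ge q=\pi(h|L)$. A decision problem is \emph{binary} if $A=\{0,1\}$, with $1$ strictly better in state $H$ and $0$ strictly better in state $L$. Fix $N\in\mathbb N$. The problem induces \emph{no tie-break} under $\pi$ if someone who observes between $1$ and $N$ signals is never indifferent between the actions.

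\begin{theorem}\label{t4}
Let $\pi\succsim_B\pi'$ and $\D$ be binary. If $\D$ induces no tie-break under $\pi$ and $\pi'$, then $V_i^{\D}(\pi,\bm\sigma^*)\ge V_i^{\D}(\pi',\bm\sigma^{**})$ for all $i\le N$ and all equilibria $\bm\sigma^*$ under $(\D,\pi)$ and $\bm\sigma^{**}$ under $(\D,\pi')$.
\end{theorem}

The proof gives slightly more. With or without ties, the inequality holds for every $i$ when indifferent agents always choose $1$. It rests on the following class of single-person rules.

\begin{definition}
A \emph{list} of length $n\ge0$ consists of a sequence $t\in\{l,h\}^n$ and a default action. It reads $s_1,\dots,s_n$ in order and stops at the first $j$ with $s_j\ne t_j$, choosing $1$ if $s_j=h$ and $0$ if $s_j=l$. If it never stops, it takes the default.
\end{definition}

\begin{proposition}\label{p1}
Suppose that $p>q$, that indifferent agents choose $1$, and that agent $1$'s action depends on her signal. Then the equilibrium payoff of agent $n$ equals the highest payoff of any list of length $n$.
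\end{proposition}

Intuitively, $t$ is the sequence that avoids a cascade, and the first departure from it starts one. Agents determine $t$ myopically, but an interchange argument shows that their choice is optimal at every horizon. A list applied to garbled signals is a random list applied to the original signals, so garbling cannot raise the optimum.

\section{Conclusion}
The two difficult comparisons of \citet{ss} can be made without computing equilibrium payoffs. Theorem~\ref{t2} needs one deviation and one uninformative event, and Theorem~\ref{t4} needs one interchange. Example~\ref{ex} shows that $\succsim_S$ extends beyond the condition in Theorem~\ref{t2}. An exact description of $\succsim_S$ in terms of the signal probabilities alone is not obtained here.

\appendix
\section{Omitted Proofs}
\subsection{Proof of Theorem \ref{t1}}\label{a1}
\begin{proof}
Under any profile, the law of $a_i$ given $s_1,\dots,s_i$ does not depend on the state. Someone who sees these signals can reproduce it, so
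\begin{equation}\label{cap}
V_i^{\D}(\pi',\bm\sigma')\le\overline V_i^{\D}(\pi')\quad\text{for all $\D$, $i$, and $\bm\sigma'$.}
\end{equation}
This proves sufficiency.

For necessity, fix $\D=(A,u)$ and an equilibrium $\bm\sigma^*$ under $(\D,\pi)$. Let $S'$ be the signal set of $\pi'$. Let $\overline\D$ have actions $(a,k)\in A\times S'$ with payoff $u(a,\omega)$, and call $k$ the label.

Under $(\overline\D,\pi)$, let all agents follow $\bm\sigma^*$ and attach one fixed label. Labels convey nothing and do not affect payoffs, so this is an equilibrium with payoffs $V_i^{\D}(\pi,\bm\sigma^*)$.

Under $(\overline\D,\pi')$, let agent $i$ use her signal as her label, read the earlier signals from the earlier labels, and choose an $a$ that is optimal given all $i$ signals. She earns $\overline V_i^{\D}(\pi')=\overline V_i^{\overline\D}(\pi')$, so by \eqref{cap} she has no profitable deviation. Applying $\pi\succsim_S\pi'$ to these two equilibria gives the claim.
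\end{proof}

\subsection{Proof of Theorem \ref{t2}}
\begin{proof}
It suffices to prove \eqref{sandwich}.

\emph{Left inequality.} Write $R_i=R_i(\pi,\bm\sigma^*)$. Agent $i$ can garble her signal into a draw from $\pi''$. If the draw is conclusive, she takes a best action for the revealed state. If it is blank, she copies $a_{i-1}$; agent $1$ instead takes an action attaining $R_0$. In each state, the blank has probability $\varepsilon$ and is independent of $a_{i-1}$. This deviation therefore has regret $\varepsilon R_{i-1}$. In equilibrium $R_i\le\varepsilon R_{i-1}$, and hence $R_i\le\varepsilon^iR_0$.

\emph{Right inequality.} Generate the signals of $\pi'$ by garbling independent draws from $\pi''$. With probability $\varepsilon^i$, the first $i$ draws are all blank. Given this event, the state has its prior distribution and is independent of those draws, hence of $a_i$. The conditional expected regret is thus at least $R_0$. Since regret is nonnegative elsewhere, $R_i(\pi',\bm\sigma')\ge\varepsilon^iR_0$.
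\end{proof}

\subsection{Derivation in Example \ref{ex}}\label{aex}
For a sequence $\bm s$ of $i$ signals, let $\pi'(\bm s|\omega)$ be its probability in state $\omega$, and set $m_i=\sum_{\bm s}\min_\omega\pi'(\bm s|\omega)$. Direct computation gives $m_1=m_2=1/2$ and $m_3=5/16$.

Suppose that $\pi\succsim_B\pi''\succsim_B\pi'$ for a mixture $\pi''$ with blank probability $\varepsilon$. A garbling produces conclusive signals only from conclusive signals, so $1-\varepsilon\le1/3$. The blanks of $\pi''$ contribute equally to $\pi'(s|H)$ and $\pi'(s|L)$, and these contributions sum over $s$ to $\varepsilon$. Hence $\varepsilon\le m_1=1/2$, a contradiction.

It remains to show $\pi\succsim_S\pi'$. Agent $1$ weakly prefers $\pi$, since she can garble it into $\pi'$. For $i\ge2$, fix a profile $\bm\sigma'$ under $\pi'$, and let $d(a|\bm s)$ be the probability that $a_i=a$ given the first $i$ signals. Then
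\[
R_i(\pi',\bm\sigma')=\sum_{\bm s,a}d(a|\bm s)\,\mathbb E\big[\pi'(\bm s|\omega)\,r(a,\omega)\big]\ge m_iR_0 .
\]
A minimum of products is at least the product of the minima, so $m_{i+j}\ge m_im_j$. Also $m_2\ge(2/3)^2$ and $m_3\ge(2/3)^3$. Every $i\ge2$ is a sum of twos and threes, so $m_i\ge(2/3)^i$. Finally, $\pi$ garbles into a mixture with $\varepsilon=2/3$. The left inequality in \eqref{sandwich} then gives $R_i(\pi,\bm\sigma^*)\le(2/3)^iR_0\le R_i(\pi',\bm\sigma')$. \qed

\subsection{Proof of Theorem \ref{t3}}
\begin{proof}
Suppose that $\pi$ has a conclusive signal about each state. Let $1-\varepsilon>0$ be the smaller of the two state-conditional probabilities of a conclusive signal. Replace every inconclusive signal by a blank, and also blank the excess of conclusive signals in the other state. This garbles $\pi$ into a mixture with blank probability $\varepsilon<1$. By the left inequality in \eqref{sandwich}, equilibrium regret under $\pi$ tends to zero, so $\pi\succsim_{LES}\pi'$.

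Conversely, suppose that no signal of $\pi$ is conclusive about $H$; the case of $L$ is symmetric. Choose $c<1$ above every posterior on $H$ that a single signal can induce. Let $A=\{0,1\}$, $u(0,\cdot)=0$, $u(1,H)=1-c$, and $u(1,L)=-c$. Under $\pi$, it is an equilibrium for everyone to choose $0$, with payoff zero. By the law of large numbers, $\overline V_i^{\D}(\pi')\to\mu_0(1-c)>0$. The labeled problem of Appendix~\ref{a1} has equilibria under $\pi$ and $\pi'$ with these two payoff sequences, so $\pi\succsim_{LES}\pi'$ fails.
\end{proof}

\subsection{Proofs of Proposition \ref{p1} and Theorem \ref{t4}}
Measure payoffs relative to always choosing $0$. For a finite word $x$ in the letters $l,h$, let $\pi(x|\omega)$ be the probability that the signal sequence begins with $x$. The gain from choosing $1$ on that event is
\[
w(x)=\mu_0[u(1,H)-u(0,H)]\,\pi(x|H)-(1-\mu_0)[u(0,L)-u(1,L)]\,\pi(x|L).
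\]
It does not depend on the order of the letters, and $w(x)=w(xh)+w(xl)$.

When indifferent agents choose $1$, play is as follows. The history reveals a word $x$, initially the empty word $\emptyset$. An agent with signal $s$ chooses $1$ if and only if $w(xs)\ge0$. If the two signals lead to different actions, the revealed word becomes $xs$. Otherwise it remains $x$ and all later agents take the same action, which is a \emph{cascade}.

If $p>q$, then $w(xh)\ge q\,w(x)$ and $w(xl)\le(1-q)\,w(x)$, with $q<1$. Thus
\begin{equation}\label{sign}
w(x)\ge0\ \Rightarrow\ w(xh)\ge0,\qquad\quad w(x)<0\ \Rightarrow\ w(xl)<0 .
\end{equation}
Call $x$ \emph{responsive} if $w(xh)\ge0>w(xl)$. By \eqref{sign}, every other word starts a cascade.

Let $M_n(x)$ be the maximum, over lists of length $n$, of the sum of $w(xy)$ over those $y\in\{l,h\}^n$ on which the list chooses $1$. Then $M_n(\emptyset)$ is the gain of the best list, and $M_n(x)$ does not depend on the order of the letters in $x$. We have $M_0(x)=\max\{w(x),0\}$. Separating the cases $t_1=l$ and $t_1=h$ gives
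\begin{equation}\label{rec}
M_n(x)=\max\big\{\,w(xh)+M_{n-1}(xl),\ \ M_{n-1}(xh)\,\big\}.
\end{equation}

\begin{lemma}[Interchange]\label{swap}
Let $p>q$ and $n\ge1$.
\begin{enumerate}
\item[(a)] If $w(xh)\ge0$ and $w(xhl)\ge0$, the first term in \eqref{rec} attains the maximum.
\item[(b)] If $w(xl)<0$ and $w(xhl)<0$, the second term attains the maximum.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=1$, use $M_0(xh)=w(xh)$ in (a) and $M_0(xl)=0$ in (b). Let $n\ge2$ and argue by induction. By \eqref{sign} and the irrelevance of order, the hypothesis of (a) passes from $x$ to $xh$. Hence
\[
M_{n-1}(xh)=w(xhh)+M_{n-2}(xhl)\le w(xh)+M_{n-2}(xlh)\le w(xh)+M_{n-1}(xl).
\]
Likewise, the hypothesis of (b) passes from $x$ to $xl$. Hence
\[
w(xh)+M_{n-1}(xl)=w(xh)+M_{n-2}(xlh)\le w(xhh)+M_{n-2}(xhl)\le M_{n-1}(xh).
\]
In each line, the equality is the induction hypothesis, the first inequality uses $w(xh)-w(xhh)=w(xhl)$, and the second is \eqref{rec}.
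\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Start play from a responsive word $x$. Let $W_n(x)$ be the sum of $w(xy)$ over those $y\in\{l,h\}^n$ for which the $n$th mover chooses $1$. We show that $W_n(x)=M_n(x)$; the proposition is the case $x=\emptyset$. For $n=1$, both sides equal $w(xh)$. Let $n\ge2$, and note that $w(xhh)\ge0>w(xll)$ by \eqref{sign}.

If $w(xhl)\ge0$, then $xh$ starts a cascade on $1$ and $xl$ is responsive. By induction and Lemma~\ref{swap}(a),
\[
W_n(x)=w(xh)+W_{n-1}(xl)=w(xh)+M_{n-1}(xl)=M_n(x).
\]
If $w(xhl)<0$, then $xl$ starts a cascade on $0$ and $xh$ is responsive. By induction and Lemma~\ref{swap}(b),
\[
W_n(x)=W_{n-1}(xh)=M_{n-1}(xh)=M_n(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
With no tie-break, each of the first $N$ agents has a unique best reply along the play described above. By induction on $i$, every equilibrium agrees with that play up to agent $N$. We may therefore assume that indifferent agents choose $1$. Primes refer to $\pi'$.

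If $p'=q'$, or if $\emptyset$ is not responsive under $\pi'$, then $a_i$ is independent of the state under $\pi'$. Agent $i$ then earns at most the payoff of the best constant action, which she can also secure under $\pi$. So assume that $p'>q'$ and $w'(h)\ge0>w'(l)$.

Let $\gamma$ garble $\pi$ into $\pi'$, and set $\kappa=\gamma(h|h)-\gamma(h|l)$. Since $p'-q'=\kappa(p-q)$, we have $p>q$ and $\kappa>0$. The garbling can thus be carried out by keeping the signal with probability $\kappa$, overwriting it by $h$ with probability $\gamma(h|l)$, and overwriting it by $l$ with probability $\gamma(l|h)$. In particular,
\[
w'(h)=\kappa\,w(h)+\gamma(h|l)\,w(\emptyset),\qquad w'(l)=\kappa\,w(l)+\gamma(l|h)\,w(\emptyset).
\]
By \eqref{sign}, $w(h)<0$ would force $w(\emptyset)<0$ and so $w'(h)<0$. Similarly, $w(l)\ge0$ would force $w(\emptyset)\ge0$ and so $w'(l)\ge0$. Hence $\emptyset$ is responsive under $\pi$ too. By Proposition~\ref{p1}, it remains to show that $M_i'(\emptyset)\le M_i(\emptyset)$.

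Take a list of length $i$ and apply it to the garbled signals. Condition on which positions are overwritten and by which letters; this is independent of the state and of the original signals. An overwritten entry that agrees with $t$ is skipped. The first that disagrees, if any, ends the list and fixes its default. What remains is a list of some length $k\le i$ applied to independent draws from $\pi$, so its gain is at most $M_k(\emptyset)$. Finally, $M_k(\emptyset)\le M_i(\emptyset)$, because a list can be lengthened without changing its decisions: append $l$ to $t$ if the default is $1$, and $h$ if it is $0$. Averaging over the overwritings completes the proof.
\end{proof}

\end{document}
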